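\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\abmod}{\mathbb{A}}
\newcommand{\ov}{\overline}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\zeros}{\operatorname{div}}
\newcommand{\hFal}{h^{\overline{B}}_{\mathrm{Fal}}}
\newcommand{\hnv}{h_{\mathrm{nv}}}

\begin{document}

\title[Cusp forms and the modular height]%
{Cusp forms and the finiteness property \\ of the modular height}
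\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using Siegel cusp forms, we give a short proof of Moriwaki's finiteness
theorem for abelian varieties of bounded modular height over a finitely
generated field over $\QQ$. The proof extends from strictly fine
polarizations to fine ones.
\end{abstract}

\maketitle

\section*{Introduction}

Faltings \cite{Fal} proved that over a number field there are only finitely
many abelian varieties of given dimension and bounded modular height.
A geometric counterpart is due to Moret-Bailly \cite{Moret}.
Moriwaki \cite{Mo} extended the height and the finiteness theorem to all
finitely generated fields over $\QQ$. Our aim is a simpler proof of
Moriwaki's theorem.

Let $K$ be such a field, and let
$\ov{B} = (B; \ov{H}_1, \ldots, \ov{H}_d)$ be a generically smooth
polarization of $K$. The modular height $\hFal(A)$ of an abelian variety
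$A$ over $K$ is the intersection number of
$\ov{H}_1, \ldots, \ov{H}_d$ with the metrized Hodge sheaf of $A$.
We prove the following statement, which is \cite[Theorem~6.1]{Mo}
(cf.\ Theorem~\ref{thm:main} and Remark~\ref{rem:dimension}):

\medskip
\begin{quotation}
Suppose that $\ov{B}$ is strictly fine, as it is when all the $\ov{H}_i$
are big. Given $g$ and $c$, the $g$-dimensional abelian varieties $A$ over
$K$ with $\hFal(A) \leq c$ fall into finitely many $K$-isomorphism classes.
\end{quotation}

\medskip
One has to bound both the moduli point and the bad reduction of $A$.
For the moduli point, \cite{Mo} introduces a stable height, compares it with
a logarithmically singular height on a moduli space with level structure,
and derives a Northcott theorem for singular metrics from a theorem on
counting cycles. The non-semi-abelian reduction is then bounded separately,
through the difference between the stable and the unstable height.

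We obtain both bounds from one observation. Evaluate a fixed system of
integral cusp forms on $(A \times A^{\vee})^4$. The values
$s_0, \ldots, s_r$ are sections of a power of the Hodge sheaf of $A$, on
$B$ itself. They are regular, they vanish wherever $A$ has bad reduction,
and their norms are bounded independently of $A$. So if we compute
$\hFal(A)$ with a non-zero $s_j$, we see at once that it bounds the heights
of the ratios $s_i/s_j$ and the degree of the divisor of bad reduction
(Proposition~\ref{prop:key}). The stable height, the moduli spaces with
level structure and the theory of logarithmic singularities are no longer
needed. We quote no finiteness theorem for heights, even over number fields:
what we need comes from counting polynomials with integer coefficients.
We do quote the compactification of the moduli space over $\ZZ$ from
\cite{FC}, where \cite{Mo} quotes the compactification over $\QQ$ and
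Gabber's lemma.

The model for this argument is the classical expression of the height of an
elliptic curve through its discriminant \cite{Sil}. Sections vanishing on
the boundary already occur in Faltings' treatment of logarithmic
singularities and in \cite[Proposition~2.1]{Mo}, where their boundedness
serves to bound the height from below by a constant. Over number fields,
a bound for the bad reduction in terms of the height was proved in another
way by Pazuki \cite[Theorem~1.1]{Paz}. The remaining ingredients are those
of \cite{Fal} and \cite{Mo}: Zarhin's trick, Raynaud's duality formula,
base change of N\'eron models, the reduction to $(\PP^1_{\ZZ})^d$, and
Galois descent. We include proofs of the statements that we share with
\cite{Mo}. All references to that paper, and all comparisons with it,
concern its 2003 version.

\section{Preliminaries}

\subsection{N\'eron model and the Hodge line}
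\label{subsec:hodge}
Let $A$ be a $g$-dimensional abelian variety over a field $K$ of
characteristic zero, and put $\lambda(A) = H^0(A, \Omega^g_{A/K})$.
An embedding $\sigma : K \to \CC$ defines a norm on this line by
\[
\Vert \alpha \Vert_{\sigma}^2 =
2^{-g} \left\vert \int_{A_{\sigma}(\CC)} \alpha \wedge \bar{\alpha}
\right\vert .
\]
Let $R$ be a discrete valuation ring whose quotient field $K'$ contains $K$,
and let $\mathcal{N}$ be the N\'eron model of $A_{K'}$ over $R$.
The invariant $g$-forms on $\mathcal{N}$ form an $R$-lattice
$\lambda_R(A) \subset \lambda(A) \otimes_K K'$. The isomorphism
$\lambda(A_1 \times A_2) = \lambda(A_1) \otimes \lambda(A_2)$ respects the
norms and the lattices.

We recall some facts from \cite[\S7.4]{BLR}. The variety $A$ has good
reduction over $R$ if and only if the identity component of the special
fiber of $\mathcal{N}$ is proper. In that case $A[3]$ is unramified,
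provided that $3 \in R^{\times}$. After a finite extension of $K'$, the
variety $A$ has semi-abelian reduction, that is, it has a semi-abelian model.
Such a model is always the identity component of the N\'eron model.

\begin{Lemma}
\label{lem:base:change}
Let $R'$ be a discrete valuation ring dominating $R$. Then
$\lambda_{R'}(A) \subseteq \lambda_R(A) \otimes_R R'$. If equality holds and
$A$ has good reduction over $R'$, then $A$ has good reduction over $R$.
\end{Lemma}

\begin{proof}
Let $\mathcal{N}'$ be the N\'eron model over $R'$. The identity of the
generic fiber extends to a homomorphism
$u : \mathcal{N} \otimes_R R' \to \mathcal{N}'$, and pulling back forms gives
the inclusion. In the case of equality, the Jacobian determinant of $u$ along
the zero section is a unit. Then $u$ is \'etale on the special fibers, so it
induces an isogeny of their identity components. If one of these is proper,
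so is the other.
\end{proof}

\begin{Lemma}
\label{lem:dual}
There is a $K$-linear isomorphism $\lambda(A^{\vee}) \to \lambda(A)$ with the
following properties. It is an isometry for every $\sigma$. It maps
$\lambda_R(A^{\vee})$ onto $\lambda_R(A)$ whenever $R$ is complete with
algebraically closed residue field and $A$, $A^{\vee}$ have semi-abelian
reduction over $R$.
\end{Lemma}

\begin{proof}
For an isogeny $\phi : A_1 \to A_2$ of abelian varieties with semi-abelian
reduction over such a ring $R$, define an ideal $I_{\phi}$ by
$\phi^* \lambda_R(A_2) = I_{\phi} \lambda_R(A_1)$. Raynaud's formula
\cite[Th\'eor\`eme~2.1.1]{Ray} states that
$I_{\phi} I_{\phi^{\vee}} = \deg(\phi) R$. (In residue characteristic zero,
all these ideals equal $R$.)

Choose a polarization $\phi : A \to A^{\vee}$ over $K$. Then
$\phi^{\vee} = \phi$, and $\deg(\phi) = \chi^2$ for a positive integer $\chi$.
Hence $I_{\phi} = \chi R$. Moreover
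$\Vert \phi^* \beta \Vert_{\sigma} = \chi \Vert \beta \Vert_{\sigma}$ for
$\beta \in \lambda(A^{\vee})$. So $\chi^{-1} \phi^*$ has both properties.
\end{proof}

\subsection{The moduli of abelian varieties}
Fix $n \geq 2$. Let $\mathcal{A}_n$ be the moduli stack over $\ZZ$ of
$n$-dimensional principally polarized abelian varieties $(Z, \xi)$, and let
$\abmod_n$ be its coarse moduli scheme. By
\cite[Theorems~IV.5.7 and V.2.3]{FC}, we have the following.
\begin{enumerate}
\item[(a)]
$\mathcal{A}_n$ is open in a proper algebraic stack $\ov{\mathcal{A}}_n$ over
$\ZZ$, and the universal abelian scheme extends to a semi-abelian scheme $G$
over $\ov{\mathcal{A}}_n$. We write $\lambda_G$ for the line bundle of
invariant $n$-forms on $G$.
\item[(b)]
$\abmod_n$ is open in a projective scheme $\abmod_n^*$ over $\ZZ$, and
$\mathcal{A}_n \to \abmod_n$ extends to a morphism
$p : \ov{\mathcal{A}}_n \to \abmod_n^*$ with
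$p^{-1}(\abmod_n) = \mathcal{A}_n$. There is an ample line bundle
$\mathcal{L}$ on $\abmod_n^*$ such that $p^* \mathcal{L}$ is a positive power
of $\lambda_G$.
\end{enumerate}
A section $F$ of $\lambda_G^{\otimes k}$ has a value
$F(Z, \xi) \in \lambda(Z)^{\otimes k}$ at each $(Z, \xi)$ over a field, and
this value is compatible with field extensions.

\begin{Proposition}
\label{prop:cusp}
There are an integer $k > 0$, sections
$F_0, \ldots, F_r \in H^0(\ov{\mathcal{A}}_n, \lambda_G^{\otimes k})$ and a
constant $C > 0$ such that the following hold in characteristic zero.
\begin{enumerate}
\item
Over an algebraically closed field, the values $F_i(Z, \xi)$ are not all
zero, and the point $(F_0(Z, \xi) : \cdots : F_r(Z, \xi))$ of $\PP^r$
determines $(Z, \xi)$ up to isomorphism.
\item
Let $(Z, \xi)$ be defined over the quotient field of a complete discrete
valuation ring $R$, of any residue characteristic, and suppose that $Z$ has
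semi-abelian reduction. Then $F_i(Z, \xi) \in \lambda_R(Z)^{\otimes k}$ for
all $i$. If some $F_i(Z, \xi)$ generates this lattice, then $Z$ has good
reduction.
\item
$\Vert F_i(Z, \xi) \Vert \leq C$ for all $i$ and all $(Z, \xi)$ over $\CC$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\mathcal{I}$ be the ideal sheaf of the reduced boundary
$\abmod_n^* \setminus \abmod_n$. Replacing $\mathcal{L}$ by a power, we can
find finitely many sections $u_a$ generating
$\mathcal{I} \otimes \mathcal{L}$, and finitely many sections $v_b$ of
$\mathcal{L}$ defining a projective embedding. Let the $F_i$ be the sections
$p^*(u_a v_b)$.

(1) At each point of $\abmod_n$ some $u_a$ is non-zero, and the corresponding
coordinates $(u_a v_b)_b$ determine the point.

(2) Semi-abelian models are stable under base change, so we may pass to a
finite extension of $R$. As $\ov{\mathcal{A}}_n$ is proper, we may then assume
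that the classifying morphism of $(Z, \xi)$ extends to
$\Spec(R) \to \ov{\mathcal{A}}_n$. The pull-back of $G$ is the semi-abelian
model of $Z$, which gives the first assertion. If some $F_i$ is non-zero at
the closed point, then this point maps to
$p^{-1}(\abmod_n) = \mathcal{A}_n$, over which $G$ is abelian.

(3) For $\tau$ in the Siegel upper half space of degree $n$, let
$Z_{\tau} = \CC^n/(\ZZ^n + \tau \ZZ^n)$ with its standard polarization. Every
$(Z, \xi)$ over $\CC$ is of this form. We have
$F_i(Z_{\tau}) = f_i(\tau) (dz_1 \wedge \cdots \wedge dz_n)^{\otimes k}$ for a
Siegel modular form $f_i$ of weight $k$ for $\mathrm{Sp}_{2n}(\ZZ)$, and
\[
\Vert F_i(Z_{\tau}) \Vert =
\vert f_i(\tau) \vert \det(\operatorname{Im} \tau)^{k/2}.
\]
For $\tau'$ of degree $n-1$, apply (2) to the product of $Z_{\tau'}$ and the
Tate curve over $\CC((q))$. It shows that
$f_i(\operatorname{diag}(\tau', \sqrt{-1}\, y)) \to 0$ as $y \to \infty$.
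This says that $f_i$ is a cusp form. It is classical that
$\vert f \vert \det(\operatorname{Im} \tau)^{k/2}$ is bounded for every cusp
form $f$ of weight $k$ (see \cite[\S5]{Kl}).
\end{proof}

\subsection{Arakelov geometry}
Let $X$ be a projective arithmetic variety, that is, an integral scheme which
is flat and projective over $\ZZ$. Hermitian $\QQ$-line bundles on $X$ are
$C^{\infty}$ and are written additively. Such a bundle is \emph{nef} if its
curvature is semipositive and its arithmetic degree on every one-dimensional
integral closed subscheme is non-negative. It is \emph{$\QQ$-effective} if a
positive multiple has a non-zero section of supremum norm $\leq 1$. It is
\emph{big} if it is big on $X_{\QQ}$ and a positive multiple has a non-zero
section of supremum norm $< 1$. Ample hermitian bundles are nef and big.

We write $(\ov{N}_1 \cdots \ov{N}_l \mid V)$ for the arithmetic intersection
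number on an $l$-dimensional cycle $V$. It is symmetric and multilinear, and
it satisfies the projection formula. We also use the following standard
facts \cite[\S1 and Propositions~2.2, 2.3]{MoArht}.
\begin{enumerate}
\item[(I1)]
If $V$ is integral and $s$ is a non-zero rational section of $N_l$ on $V$,
then
\begin{multline*}
\qquad (\ov{N}_1 \cdots \ov{N}_l \mid V) =
(\ov{N}_1 \cdots \ov{N}_{l-1} \mid \zeros(s)) \\
- \int_{V(\CC)} \log \Vert s \Vert \,
c_1(\ov{N}_1) \wedge \cdots \wedge c_1(\ov{N}_{l-1}).
\end{multline*}
When $\ov{N}_l$ is trivial, the left side is zero and this is the product
formula.
\item[(I2)]
If the $\ov{N}_i$ are nef and $V$ is effective, then
$(\ov{N}_1 \cdots \ov{N}_l \mid V) \geq 0$.
\item[(I3)]
If $\ov{M}$ is big and $\ov{N}$ is arbitrary, then $b \ov{M} - \ov{N}$ is
$\QQ$-effective for all large integers $b$.
\end{enumerate}

\begin{Lemma}
\label{lem:compare}
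Let $\dim X = d+1$. For $1 \leq i \leq d$, let $\ov{M}_i$ and $\ov{N}_i$ be
nef, with $\ov{N}_i - \ov{M}_i$ $\QQ$-effective. Then
$(\ov{M}_1 \cdots \ov{M}_d \mid \Gamma) \leq
(\ov{N}_1 \cdots \ov{N}_d \mid \Gamma)$
for all but finitely many prime divisors $\Gamma$ on $X$.
\end{Lemma}

\begin{proof}
For each $i$, choose a non-zero section of norm $\leq 1$ of a positive
multiple of $\ov{N}_i - \ov{M}_i$. Discard the finitely many $\Gamma$ on which
one of these sections vanishes identically. For the other $\Gamma$, replace
$\ov{M}_i$ by $\ov{N}_i$ one factor at a time. By (I1) and (I2), no step
decreases the intersection number.
\end{proof}

\subsection{Polarization of a finitely generated field}
\label{subsec:polarization}
Let $K$ be finitely generated over $\QQ$, of transcendence degree $d$.
A \emph{polarization} $\ov{B} = (B; \ov{H}_1, \ldots, \ov{H}_d)$ of $K$
consists of a normal projective arithmetic variety $B$ with function field $K$
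and nef hermitian line bundles $\ov{H}_i$ on $B$. We always assume that it is
\emph{generically smooth}, meaning that $B_{\QQ}$ is smooth. For a Weil
divisor $D$ on $B$, put
\[
w(D) = (\ov{H}_1 \cdots \ov{H}_d \mid D).
\]
By (I2), $w(D) \geq 0$ when $D$ is effective. Let $\mu$ be the non-negative
measure $c_1(\ov{H}_1) \wedge \cdots \wedge c_1(\ov{H}_d)$ on $B(\CC)$, and let
$\deg(\ov{B})$ be its total mass. The naive height of an element $x \in K$
with polar divisor $(x)_{\infty}$ is
\[
\hnv(x) = w((x)_{\infty}) + \int_{B(\CC)} \log \max\{ 1, \vert x \vert \}
\, d\mu .
\]

Put $P = (\PP^1_{\ZZ})^d$, with projections $p_i$ and affine coordinates $t_i$.
Following \cite[\S1.10]{Mo}, we call $\ov{B}$ \emph{strictly fine} if there are
a normal projective arithmetic variety $B'$, generically finite surjective
morphisms $\pi : B' \to B$ and $\rho : B' \to P$, and ample hermitian
$\QQ$-line bundles $\ov{Q}_i$ on $\PP^1_{\ZZ}$ such that every
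$\pi^* \ov{H}_i - \rho^* p_i^* \ov{Q}_i$ is $\QQ$-effective. If the $\ov{H}_i$
are big, this holds by (I3): take for $B'$ the normalized graph of the rational
map from $B$ to $P$ given by a transcendence basis.

Let $\ov{L}$ be $\OO(1)$ on $\PP^1_{\ZZ}$ with the metric
\[
\Vert X_j \Vert =
\frac{e^{-1} \vert X_j \vert}{\sqrt{\vert X_0 \vert^2 + \vert X_1 \vert^2}}
\qquad (j = 0, 1),
\]
where $t = X_1/X_0$. It is ample. Put $\ov{L}_i = p_i^* \ov{L}$. By (I3), in the
definition above we may take all the $\ov{Q}_i$ equal to $a \ov{L}$ for a small
rational number $a > 0$.

Write $w_0$ and $\mu_0$ for the $w$ and $\mu$ of the polarization
$(P; \ov{L}_1, \ldots, \ov{L}_d)$. The prime divisors on $P$ are the divisors
$\Gamma_i = \{ t_i = \infty \}$ and the closures $\Gamma_f$ of the zero loci of
the irreducible elements $f \in \ZZ[t_1, \ldots, t_d]$. Let $d_i$ be the degree
of $f$ in $t_i$, and let $\vert f \vert_{\infty} \geq 1$ be the largest absolute
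value of its coefficients. The next lemma is a form of Mahler's inequality.

\begin{Lemma}
\label{lem:mahler}
We have $w_0(\Gamma_i) = 1$ and
\[
w_0(\Gamma_f) = \sum_i d_i + \int \log \vert f \vert \, d\mu_0
\geq \frac{1}{2} \sum_i d_i + \log \vert f \vert_{\infty}.
\]
In particular, for each $c$, only finitely many prime divisors $\Gamma$ on $P$
satisfy $w_0(\Gamma) \leq c$.
\end{Lemma}

\begin{proof}
On $\Gamma_i$, the section $X_1$ of $L_i$ vanishes nowhere and has norm
$e^{-1}$, so $w_0(\Gamma_i) = 1$ by (I1). The equality for $\Gamma_f$ is then
the product formula for $\zeros(f) = \Gamma_f - \sum_i d_i \Gamma_i$.

The form $c_1(\ov{L})$ is the Fubini--Study probability measure, so
$\int \log \vert t - z \vert \, c_1(\ov{L}) =
\frac{1}{2} \log(1 + \vert z \vert^2)$ for $z \in \CC$. Hence each coefficient
of a complex polynomial $\varphi = z_0 \prod_{j=1}^{l} (t - z_j)$ has absolute
value at most
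\[
\vert z_0 \vert \prod_{j=1}^{l} (1 + \vert z_j \vert)
\leq 2^{l/2} \vert z_0 \vert \prod_{j=1}^{l} \sqrt{1 + \vert z_j \vert^2}
\leq \exp\left( \frac{l}{2} + \int \log \vert \varphi \vert \, c_1(\ov{L})
\right).
\]
Taking logarithms and applying this to one variable of $f$ after another, we get
$\log \vert f \vert_{\infty} \leq
\frac{1}{2} \sum_i d_i + \int \log \vert f \vert \, d\mu_0$.
\end{proof}

\begin{Proposition}
\label{prop:northcott}
Let $\ov{B}$ be strictly fine, and let $c \in \RR$.
\begin{enumerate}
\item
Only finitely many prime divisors $\Gamma$ on $B$ satisfy $w(\Gamma) \leq c$.
\item
Only finitely many $x \in K$ satisfy $\hnv(x) \leq c$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) By Lemma~\ref{lem:compare}, there is a constant $\kappa > 0$ (namely $a^d$)
such that
\begin{equation}
\label{eqn:compare}
(\pi^* \ov{H}_1 \cdots \pi^* \ov{H}_d \mid \Gamma') \geq
\kappa \, (\rho^* \ov{L}_1 \cdots \rho^* \ov{L}_d \mid \Gamma')
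\end{equation}
for all but finitely many prime divisors $\Gamma'$ on $B'$. For each $\Gamma$,
choose $\Gamma'$ with $\pi(\Gamma') = \Gamma$. The morphism $\rho$ contracts
only finitely many divisors. So, with finitely many exceptions,
$\rho(\Gamma')$ is a prime divisor and the projection formula gives
\[
\deg(\pi) \, w(\Gamma) \geq w(\pi_* \Gamma') \geq
\kappa \, w_0(\rho_* \Gamma') \geq \kappa \, w_0(\rho(\Gamma')).
\]
If $w(\Gamma) \leq c$, then Lemma~\ref{lem:mahler} leaves finitely many
possibilities for $\rho(\Gamma')$, hence for $\Gamma'$, hence for $\Gamma$.

(2) The pull-backs of $\ov{H}_1, \ldots, \ov{H}_d$ and $\ov{L}$ make
$B \times \PP^1_{\ZZ}$ a strictly fine polarization of $K(t)$, as one sees from
$B' \times \PP^1_{\ZZ}$. The closure $\Delta_x$ of the point
$(1 : x) \in \PP^1_K$ is a prime divisor on $B \times \PP^1_{\ZZ}$, and it
determines $x$. The projection $\Delta_x \to B$ is birational, and it pushes
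the divisor of $X_0$ forward to $(x)_{\infty}$. Thus (I1) gives
\begin{align*}
(\ov{H}_1 \cdots \ov{H}_d \cdot \ov{L} \mid \Delta_x)
& = w((x)_{\infty}) +
\int \left( 1 + \tfrac{1}{2} \log (1 + \vert x \vert^2) \right) d\mu \\
& \leq \hnv(x) + 2 \deg(\ov{B}).
\end{align*}
Now apply (1) to $B \times \PP^1_{\ZZ}$.
\end{proof}

\section{Faltings' modular height}

Let $\ov{B}$ be a polarization of $K$, and let $A$ be an abelian variety of
dimension $g \geq 1$ over $K$. Let $s$ be a non-zero element of
$\lambda(A)^{\otimes m}$, where $m \geq 1$. For a prime divisor $\Gamma$ on $B$
with local ring $R$, let $\ord_{\Gamma}(s)$ be the order of $s$ relative to the
lattice $\lambda_R(A)^{\otimes m}$.

Since $A$ extends to an abelian scheme over a dense open subset of $B$, the sum
$\zeros(s) = \sum_{\Gamma} \ord_{\Gamma}(s) \Gamma$ is finite, and the norms on
the fibers define a function $\Vert s \Vert$ on a dense Zariski open subset of
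$B(\CC)$. Outside a countable union of nowhere dense analytic subsets, and
hence $\mu$-almost everywhere, a point of $B(\CC)$ is an embedding
$\sigma : K \to \CC$. At such a point the function takes the value
$\Vert s \Vert_{\sigma}$. The \emph{modular height} of \cite[\S3]{Mo} is given
by
\begin{equation}
\label{eqn:height}
m \, \hFal(A) = w(\zeros(s)) - \int_{B(\CC)} \log \Vert s \Vert \, d\mu .
\end{equation}
By the product formula it does not depend on $m$ or $s$. (The integral is
known to be finite, but we do not use this. We shall exhibit an $s$ of bounded
norm, so the right side makes sense in $\RR \cup \{ +\infty \}$ in any case.)

Let $k$, $F_0, \ldots, F_r$ and $C$ be as in Proposition~\ref{prop:cusp} for
$n = 8g$. They depend only on $g$. By Zarhin's trick \cite[Remark~16.12]{Mil},
the abelian variety
\[
Z = (A \times A^{\vee})^4
\]
has a principal polarization $\xi$ over $K$. Choose $j$ with
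$F_j(Z, \xi) \neq 0$, and put
\[
x_i = F_i(Z, \xi)/F_j(Z, \xi) \in K \qquad (0 \leq i \leq r).
\]
Let $D_A$ be the sum of the prime divisors on $B$ at which $A$ does not have
good reduction.

\begin{Proposition}
\label{prop:key}
Each of the numbers $w(D_A), \hnv(x_0), \ldots, \hnv(x_r)$ is at most
\[
8k \, \hFal(A) + \deg(\ov{B}) \log C .
\]
\end{Proposition}

\begin{proof}
Put $m = 8k$. Lemma~\ref{lem:dual} gives an isomorphism
$\lambda(Z)^{\otimes k} \to \lambda(A)^{\otimes m}$. Let $s_i$ be the image of
$F_i(Z, \xi)$, so that $x_i = s_i/s_j$. The isomorphism is an isometry for
every $\sigma$, so Proposition~\ref{prop:cusp}(3) gives
\begin{equation}
\label{eqn:infinite}
\Vert s_i \Vert \leq C \quad \text{almost everywhere.}
\end{equation}
We claim that
\begin{equation}
\label{eqn:finite}
\zeros(s_i) \geq D_A \quad \text{whenever $s_i \neq 0$.}
\end{equation}

Let $R$ be the local ring of a prime divisor $\Gamma$. Choose a complete
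discrete valuation ring $R'$ with algebraically closed residue field which
dominates $R$. After a finite extension of $R'$, both $A$ and $A^{\vee}$ have
semi-abelian reduction over $R'$. Our isomorphism then identifies
$\lambda_{R'}(Z)^{\otimes k}$ with $\lambda_{R'}(A)^{\otimes m}$. By
Proposition~\ref{prop:cusp}(2) and Lemma~\ref{lem:base:change},
\[
R' s_i \subseteq \lambda_{R'}(A)^{\otimes m} \subseteq
\lambda_R(A)^{\otimes m} \otimes_R R' .
\]
Hence $\ord_{\Gamma}(s_i) \geq 0$. If $\ord_{\Gamma}(s_i) = 0$, then both
inclusions are equalities. The first equality shows, by
Proposition~\ref{prop:cusp}(2), that $Z$ has good reduction over $R'$, and so
does its factor $A$. The second then shows, by Lemma~\ref{lem:base:change},
that $A$ has good reduction over $R$. This proves \eqref{eqn:finite}.

Now compute the height \eqref{eqn:height} with $s_j$:
\begin{equation}
\label{eqn:key}
m \, \hFal(A) + \deg(\ov{B}) \log C =
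w(\zeros(s_j)) + \int_{B(\CC)} \log \frac{C}{\Vert s_j \Vert} \, d\mu .
\end{equation}
By \eqref{eqn:finite}, we have $\zeros(s_j) \geq D_A$ and
$\zeros(s_j) \geq (x_i)_{\infty}$. By \eqref{eqn:infinite}, we have
$C/\Vert s_j \Vert \geq \max\{ 1, \vert x_i \vert \}$ almost everywhere.
So the right side of \eqref{eqn:key} is at least $w(D_A)$, and also at least
$\hnv(x_i)$.
\end{proof}

\section{Galois descent}

We use three classical theorems.
\begin{enumerate}
\item[(G1)]
Purity \cite[Expos\'e~X, Th\'eor\`eme~3.1]{SGA1}: let $U$ be a regular integral
noetherian scheme. If a finite separable extension of its function field is
unramified at all points of codimension one, then the normalization of $U$ in
this extension is \'etale over $U$.
\item[(G2)]
The Hermite--Minkowski theorem (\cite[Chapter~VI]{FW}, \cite{HH}): a connected
scheme which is flat and of finite type over $\ZZ$ has only finitely many
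\'etale coverings of each degree.
\item[(G3)]
Serre's lemma \cite[Proposition~17.5]{Mil}: in characteristic zero, an
automorphism of a polarized abelian variety which fixes all geometric
$3$-torsion points is the identity.
\end{enumerate}

\begin{Proposition}
\label{prop:descent}
Let $\Sigma$ be a finite set of prime divisors on $B$, and let $(Z_0, \xi_0)$ be
a polarized abelian variety over $\ov{K}$. Up to $K$-isomorphism, only finitely
many polarized abelian varieties $(Z, \xi)$ over $K$ are isomorphic to
$(Z_0, \xi_0)$ over $\ov{K}$ and have good reduction at all prime divisors
outside $\Sigma$.
\end{Proposition}

\begin{proof}
Choose a regular dense open subset $U \subseteq B$ on which $3$ is invertible
and which meets no member of $\Sigma$. For each $(Z, \xi)$, choose an
isomorphism $\iota_Z : (Z_0, \xi_0) \to (Z, \xi)_{\ov{K}}$, and use it to
transport the action of $\Gal(\ov{K}/K)$ on $Z[3]$ to $Z_0[3]$. By (G1), this
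gives a continuous homomorphism
\[
\theta_Z : \pi_1(U) \to \Aut(Z_0[3]).
\]
By (G2), there are only finitely many such homomorphisms.

Suppose that $\theta_Z = \theta_{Z'}$. Then
$u = \iota_{Z'} \circ \iota_Z^{-1}$ commutes with the Galois action on the
$3$-torsion points. For $\gamma \in \Gal(\ov{K}/K)$, the automorphism
$u^{-1} \circ {}^{\gamma}u$ of $(Z, \xi)_{\ov{K}}$ therefore fixes $Z[3]$, and it
is the identity by (G3). So $u$ is defined over $K$.
\end{proof}

\section{Strong finiteness}

\begin{Theorem}
\label{thm:main}
Let $K$ be a finitely generated field over $\QQ$ with a generically smooth and
strictly fine polarization $\ov{B}$. For every $g \geq 1$ and $c \in \RR$, there
are only finitely many $K$-isomorphism classes of $g$-dimensional abelian
varieties $A$ over $K$ with $\hFal(A) \leq c$.
\end{Theorem}

\begin{proof}
To each such $A$, attach $(Z, \xi)$ and $x_0, \ldots, x_r$ as in \S2.
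By Propositions~\ref{prop:key} and \ref{prop:northcott}(2), the $x_i$ lie in a
finite subset of $K$ independent of $A$. By Proposition~\ref{prop:cusp}(1), the
pairs $(Z, \xi)$ therefore fall into finitely many $\ov{K}$-isomorphism classes.

By Propositions~\ref{prop:key} and \ref{prop:northcott}(1), the components of
$D_A$ lie in a finite set $\Sigma$ independent of $A$. Outside $\Sigma$, the
variety $A$ has good reduction, and hence so do $A^{\vee}$ and $Z$. By
Proposition~\ref{prop:descent}, the varieties $Z$ fall into finitely many
$K$-isomorphism classes.

Finally, $A$ is a direct factor of $Z$ over $K$, and an abelian variety over a
field has only finitely many direct factors up to isomorphism over that field
\cite[Theorem~18.7]{Mil}.
\end{proof}

\begin{Remark}
\label{rem:dimension}
The dimension $g$ is not mentioned in the statement of \cite[Theorem~6.1]{Mo},
but it is fixed in the proof, and it has to be. For example, let $K = \QQ$ and
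let $E$ be the curve $y^2 = x^3 - x$. The period lattice of its N\'eron
differential $dx/2y$ is a square lattice of side $2.62\ldots > 1$. Hence
$\hFal(E^g) = g \, \hFal(E) < 0$ for all $g \geq 1$.
\end{Remark}

\begin{Remark}
\label{rem:fine}
A hermitian $\QQ$-line bundle $\ov{N}$ is \emph{pseudo-effective} if there are
$\ov{E}_1, \ldots, \ov{E}_l$ such that $\ov{N} - \sum_j a_j \ov{E}_j$ is
$\QQ$-effective for a sequence of rational vectors $(a_j)$ tending to $0$.
A polarization is \emph{fine} if it satisfies the condition of
\S\ref{subsec:polarization} with ``pseudo-effective'' in place of
``$\QQ$-effective''. In \cite[Remark~6.2]{Mo}, the theorem for fine
polarizations is obtained conditionally on an unproved positivity statement.
We show that \emph{Theorem~\ref{thm:main} holds for all generically smooth fine
polarizations.}

Strict fineness was used only to obtain \eqref{eqn:compare}, for $B$ and for
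$B \times \PP^1_{\ZZ}$, and the latter is fine if $B$ is. So it suffices to
prove \eqref{eqn:compare} for a fine polarization with $d \geq 1$. We work on
$B'$ and omit $\pi^*$ and $\rho^*$. After multiplying the $\ov{H}_i$ by a
positive integer, we may assume that each $\ov{H}_i - \ov{L}_i$ is
pseudo-effective.

The bundle $\ov{M} = \sum_i \ov{L}_i$ is nef and big. By (I3), choose $b > 0$
such that all the $b \ov{M} - \ov{H}_i$, and all the $b \ov{M} \pm \ov{E}_j$
for the bundles $\ov{E}_j$ that occur, are $\QQ$-effective. Let $\epsilon > 0$
be rational. Then $\epsilon \ov{M} + \sum_j a_j \ov{E}_j$ is $\QQ$-effective
once $b \sum_j \vert a_j \vert \leq \epsilon$, and so
$\ov{H}_i + \epsilon \ov{M} - \ov{L}_i$ is $\QQ$-effective. Apply
Lemma~\ref{lem:compare}, expand the product, and apply the lemma again to each
term containing $\epsilon$. For all but finitely many $\Gamma'$, we get
\begin{align*}
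(\ov{L}_1 \cdots \ov{L}_d \mid \Gamma')
& \leq \bigl( (\ov{H}_1 + \epsilon \ov{M}) \cdots (\ov{H}_d + \epsilon \ov{M})
\mid \Gamma' \bigr) \\
& \leq (\ov{H}_1 \cdots \ov{H}_d \mid \Gamma') +
\bigl( (b + \epsilon)^d - b^d \bigr) (\ov{M}^d \mid \Gamma').
\end{align*}
On $P$, the product formula gives
\[
(\ov{M}^d \mid \Gamma_f) = \sum_i d_i \, (\ov{M}^d \mid \Gamma_i) +
d! \int \log \vert f \vert \, d\mu_0 .
\]
Put $C' = 2 \max_i (\ov{M}^d \mid \Gamma_i) + d!$. Lemma~\ref{lem:mahler} shows
that $(\ov{M}^d \mid \Gamma) \leq C' w_0(\Gamma)$ for every prime divisor
$\Gamma$ on $P$. By the projection formula,
$(\ov{M}^d \mid \Gamma') \leq C' (\ov{L}_1 \cdots \ov{L}_d \mid \Gamma')$ for
every $\Gamma'$. Choosing $\epsilon$ with
$C' ((b + \epsilon)^d - b^d) \leq 1/2$, we obtain \eqref{eqn:compare} with
$\kappa = 1/2$.
\end{Remark}

\end{document}
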